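\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\overline{\mathcal{A}}}
\newcommand{\cE}{\mathcal{E}}
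\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\IndCoh}{\mathsf{IndCoh}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\Spr}{\mathsf{Spr}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\OA}{2\mathcal{O}_{\mathsf{A}}}
\newcommand{\OB}{2\mathcal{O}_{\mathsf{B}}}

\title{Nonabelian 2-categories $\mathcal{O}$ and symplectic duality}
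\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the 2-category of microlocal coherent schobers on the skeleton of a smooth Higgs branch, for an arbitrary connected reductive gauge group. We show that the endomorphisms of its canonical generator decategorify to both sides of symplectic duality. Their periodic cyclic homology is the Ext algebra of simple objects in the Higgs category $\cO$, their Grothendieck ring is an integral form of the endomorphism algebra of projectives in the Coulomb category $\cO$, and the Chern character identifies the two. Up to Morita equivalence, this proves the B-side decategorification conjecture of Gammage and Hilburn for these Higgs branches.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

This paper shows that, for a gauge theory with any connected reductive gauge group, the two algebras compared by symplectic duality are decategorifications of a single 2-category.

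\subsection{Overview}

Symplectic duality \cite{BLPW} pairs conical symplectic resolutions so that the Ext algebra of the simples in one category $\cO$ is the endomorphism algebra of the projectives in the other. Gammage and Hilburn \cite{GH} proposed an explanation in the form of two conjectures. The first attaches to a resolution, with its Lagrangian skeleton, 2-categories $\OA$ and $\OB$ of microlocal perverse and coherent schobers. Their generators $\cP$ and $\cS$ should lift the projectives and the simples:
\begin{equation}\label{eq:conj}
\HP(\End(\cP))\simeq \End_{\cO}(P)_{\ZZ/2},\qquad
\HP(\End(\cS))\simeq \End_{\cO}(L)_{\ZZ/2}.
\end{equation}
The second says that duality exchanges $(\OA,\cP)$ with $(\OB,\cS)$. Both are proved in \cite{GH} for hypertoric varieties, that is, for abelian gauge groups.

Together the conjectures predict that the one monoidal category $\End(\cS)$ computes both the Ext algebra of simples for a resolution and the endomorphism algebra of projectives for its dual. This prediction does not mention perverse schobers, and it makes sense for the Higgs and Coulomb branches of a nonabelian gauge theory. We prove it in that generality.

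\subsection{Higgs branches and Lagrangian skeleta}\label{sec:setup}

Let $G$ be a connected reductive group over $\CC$, with maximal torus and Borel subgroup $T\subset B$. Let $N$ be a representation of $G$ and put $Y=N/G$, so that $T^*Y=\mu^{-1}(0)/G$. Fix a character $t$ of $G$ and a cocharacter $m:\Gm\to GL(N)$ commuting with $G$.

\emph{We assume throughout that $G$ acts freely on the $t$-semistable locus of $\mu^{-1}(0)$.} The quotient is the \emph{Higgs branch} $\fM$. It is a smooth symplectic variety, projective over $\mu^{-1}(0)/\!/G$, and open in $T^*Y$. We write $\Sigma=T^*Y\setminus\fM$.

Let $\gamma$ be the action $\gamma(z)(v,\phi)=(m(z)v,\,z^{-1}m(z)\phi)$ on $T^*N=N\times N^*$. The \emph{skeleton} is
\[
\LL=\{x\in\fM\mid \lim_{z\to0}\gamma(z)x\text{ exists}\}.
\]

\begin{definition}
The pair $(\fM,m)$ is \emph{regular} if $\fM$ is a conical symplectic resolution, $m$ has finitely many fixed points on $\fM$, and $\gamma$ has the same fixed points and attracting cells as $m$.
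\end{definition}

Given the first two conditions, the third holds after replacing $m$ by a large multiple. So the regular case is the setting of \cite{BLPW}, and there $\LL$ is the support of category $\cO$.

For a cocharacter $\xi$ of $G$, let $N_\xi\subset N$ be the sum of the nonnegative weight spaces of $m+\xi$. As $\xi$ ranges over the dominant cocharacters of $T$, we obtain finitely many $B$-stable subspaces $N_\alpha$, $\alpha\in I$. Put
\begin{equation}\label{eq:X}
p:X=\bigsqcup_{\alpha\in I}X_\alpha\longrightarrow Y,\qquad X_\alpha=N_\alpha/B.
\end{equation}
This map is projective, and the image of its conormal meets $\fM$ in $\LL$ (Proposition \ref{prop:skeleton}). The general definition of microlocal coherent schobers in \cite[\S4]{GH} therefore takes the following form.

\begin{definition}\label{def:2O}
Let $\cA=\Coh(X\times_YX)$, monoidal under convolution. Let $\bA$ be its quotient by the ideal of sheaves whose singular support lies over $\Sigma$. Then
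\[
\OB=\mu\mathsf{CohCat}(\LL)=\Mod_{\bA}(\St).
\]
Its \emph{canonical generator} $\cS$ is the free module, so that $\End(\cS)=\bA$.
\end{definition}

\begin{example}
If $G$ is a torus, the $N_\alpha$ are coordinate subspaces, as in \cite{GH}. If $G=GL_k$, $N=\mathrm{Hom}(\CC^n,\CC^k)$ and $m$ has distinct weights on $\CC^n$, then $\fM=T^*\mathrm{Gr}(k,n)$, and $I$ is the set of Young diagrams in a $k\times n$ rectangle. All framed Nakajima quiver varieties with generic stability parameter satisfy our standing assumption.
\end{example}

\subsection{Category $\cO$ and decategorification}

Let $\cW$ be the quantization of $\fM$ obtained from differential operators on $Y$, and let $L$ be the complex of $\cW$-modules obtained by microlocalizing the D-module $p_*\omega_X$. Write $\cO_H$ for the geometric category $\cO$ of $\fM$. Write $\cO_C$ for the integral category $\cO$ of the quantized Coulomb branch of $(G,N)$, for which $m$ and $t$ play the opposite roles. Both are recalled in \S\ref{sec:O}.

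\begin{mainthm}\label{thm:A}
There is an equivalence of algebras
\[
\HP(\End(\cS))\simeq\End_{\cW}(L)_{\ZZ/2}.
\]
If $(\fM,m)$ is regular, then $L$ is a direct sum of shifts of simple objects of $\cO_H$, and every simple object occurs.
\end{mainthm}

The proof also identifies the categorical trace of $\OB$. It is the category of quasicoherent sheaves on $\fM$ supported on $\LL$, with a sheared grading (Theorem \ref{thm:trace}).

\begin{mainthm}\label{thm:B}
The ring $K_0(\End(\cS))$ is free of finite rank over $\ZZ$, and
\[
K_0(\End(\cS))\otimes\CC\cong\End_{\cO_C}(P)
\]
for a projective generator $P$ of $\cO_C$. The Chern character induces an equivalence of algebras
\[
\End_{\cO_C}(P)_{\ZZ/2}\simeq\HP(\End(\cS)).
\]
\end{mainthm}

Thus the isomorphism of algebras demanded by symplectic duality is the Chern character of a monoidal category.

\begin{maincor}\label{cor:C}
If $(\fM,m)$ is regular, then $\cO_C$ is equivalent to the category of finite-dimensional modules over the Ext algebra of the simple objects of $\cO_H$.
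\end{maincor}

\begin{remark}
These results do not settle the conjectures of \cite{GH} in full. We treat only resolutions that are Higgs branches. We do not construct microlocal perverse schobers on nonabelian Coulomb branches, so we do not prove the second conjecture; Theorem \ref{thm:B} is what that conjecture and the left half of \eqref{eq:conj} together predict. Finally, a simple object may occur in $L$ more than once. So we obtain the right half of \eqref{eq:conj} up to Morita equivalence, and we do not know whether another generator removes the multiplicities.
\end{remark}

\subsection{Methods and earlier work}

The proof in \cite{GH} matches the decategorification with known presentations of hypertoric category $\cO$. Our proof uses no presentation of $\cO_H$, and produces one as a consequence.

For Theorem \ref{thm:A} we microlocalize the trace formula of Ben-Zvi, Chen, Helm, Nadler and Preygel \cite{BZNP,BZCHN}. Since $\fM$ has no stabilizers, only a formal neighborhood of the constant loops survives, and there Chen's Koszul duality \cite{Ch} applies. The closest earlier result is due to Schefers \cite{Sch}. Extending \cite{Pr}, he identifies the periodic cyclic homology of coherent sheaves with prescribed singular support on a quasi-smooth scheme with microlocal homology. Here we need stacks, the convolution product, and a comparison with modules over a quantization.

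Theorem \ref{thm:B} rests on a form of Kirwan surjectivity for convolution categories, which also determines the kernel (Theorem \ref{thm:kirwan}). The surjectivity comes from the windows of \cite{HL,BFK}, used to split invariants as in \cite{HLP} and transported to singular supports as in \cite{To}. The objects that windows discard are parabolic inductions, as in the Hall algebras of \cite{Pa}. The main point is that each of them extends to a kernel that \emph{factors, under convolution, through an unstable generator}.

Webster \cite{We2} described $\cO_C$ for every $(G,N)$, and we use his description. He also constructed a fully faithful functor from the Koszul dual of the graded Coulomb category $\cO$ to the graded Higgs category $\cO$. Building on \cite{We1}, he proved it to be an equivalence for smooth hypertoric varieties and for quiver varieties of type ADE or affine type A. Corollary \ref{cor:C} needs neither a quiver nor his hypothesis $(\dagger)$. For flag varieties, the idea that K-theory on one side computes the Koszul dual category appears in work of Eberhardt and Eteve \cite{EE}. Convolution categories closely related to $\bA$ for the Hilbert scheme were studied by Oblomkov and Rozansky \cite{OR}.

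\subsection{Notation and conventions}

Apart from the abelian categories $\cO$, categories are $\CC$-linear stable $\infty$-categories, and $\St$ is the 2-category of small ones. Functors, fiber products and $\Hom$ are derived. Exchanging the factors of $X\times_YX$ reverses convolution, so we do not distinguish our algebras from their opposites. Limits under cocharacters are taken as $z\to0$.

We write $\HP=\HH^{tS^1}=\HH^{hS^1}[u^{-1}]$, with $u$ in degree $2$, and $A_{\ZZ/2}=A\otimes\CC[u^{\pm1}]$. The functor $\HP$ is lax symmetric monoidal and takes Verdier sequences to fiber sequences. The \emph{shear} of a weight-graded complex $R=\bigoplus R_w$ is $R^{\sh}=\bigoplus R_w[-2w]$. We use the same notation for the corresponding regrading of a category with a $\Gm$-action.

\section{Chambers and Higgs branches}

\subsection{Unstable chambers}

We normalize stability as follows. A point $x\in T^*N$ is unstable if it has a limit under a cocharacter $\lambda$ of $G$ with $\langle t,\lambda\rangle<0$. By the standing assumption, semistable points of $\mu^{-1}(0)$ are stable. So if such a point has a limit under $\lambda\ne0$, then $\langle t,\lambda\rangle>0$.

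Let $P_\xi$ be the parabolic subgroup attracted by $\xi$. Since weights are integers, the points of $T^*N$ with a limit under $\gamma\xi$ form the $P_\xi$-stable subspace $N_\xi\times N_\xi^\perp$. Let $\LL_\alpha\subset T^*Y$ be the image of the conormal of $X_\alpha\to Y$. If $N_\alpha=N_\xi$, then $\LL_\alpha$ consists of the points of $\mu^{-1}(0)$ that have a limit under $\gamma\xi'$ for some conjugate $\xi'$ of $\xi$.

Any two parabolic subgroups share a maximal torus. So two cocharacters can be moved into one torus by conjugating each within its own parabolic subgroup. This changes neither their attracting subspaces nor their pairings with $t$. We call it \emph{aligning} them.

\begin{definition}
An index $\alpha\in I$ is \emph{unstable} if some cocharacter $\lambda$ of $T$ with $\langle t,\lambda\rangle<0$ has nonnegative weights on $N_\alpha$ and nonpositive weights on $N/N_\alpha$. It is \emph{weakly unstable} if the same holds for some $\lambda\neq0$ with $\langle t,\lambda\rangle\le0$.
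\end{definition}

If $\xi,\lambda$ are cocharacters of $T$ and $c\gg0$, then
\begin{equation}\label{eq:push}
N_{\xi+c\lambda}=N_\xi^{\lambda=0}\oplus N^{\lambda>0}.
\end{equation}
When $\langle t,\lambda\rangle<0$, the dominant conjugate of $\xi+c\lambda$ therefore defines an unstable index.

\begin{proposition}\label{prop:skeleton}
We have $\fM\cap\bigcup_\alpha\LL_\alpha=\LL$. If $\alpha$ is weakly unstable, then $\LL_\alpha\subset\Sigma$. The set $\Sigma\cap\bigcup_\alpha\LL_\alpha$ is the union of the $\LL_\alpha$ with $\alpha$ unstable.
\end{proposition}

\begin{proof}
A point of $\fM\cap\LL_\alpha$ has a $\gamma$-limit in $\mu^{-1}(0)/\!/G$, hence in $\fM$ by projectivity. Conversely, let $q\in\fM^\gamma$ have representative $x_q$. By freeness there is a unique cocharacter $\xi_q$ of $G$ such that $\gamma\xi_q$ fixes $x_q$. An equivariant $G$-torsor on $\mathbb{A}^1$ is isomorphic to the pullback of its fiber at the origin. So every point attracted to $q$ has a representative attracted to $x_q$ by $\gamma\xi_q$. This proves the first claim.

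If $\lambda$ shows $\alpha$ to be weakly unstable, then all of $N_\alpha\times N_\alpha^\perp$ has limits under $\lambda$, so it contains no stable point. Finally, suppose $x$ has limits under $\gamma\xi$ and under $\lambda$, with $\langle t,\lambda\rangle<0$. After aligning $\xi$ and $\lambda$, it has a limit under $\gamma(\xi+c\lambda)$ for all $c\ge0$. Now apply \eqref{eq:push}.
\end{proof}

\subsection{Fixed points}

For $q\in\fM^\gamma$ keep the notation $x_q,\xi_q$, and put $h(q)=\langle t,\xi_q\rangle$. Up to sign, this is the weight of $\gamma$ at $q$ on the ample line bundle defined by $t$.

\begin{lemma}\label{lem:fixed}
If $x_q$ has a limit under $\gamma\xi$, then $\langle t,\xi\rangle\ge h(q)$. Equality implies $P_\xi=P_{\xi_q}$.
\end{lemma}

\begin{proof}
Align $\xi$ and $-\xi_q$, obtaining $\xi'$ and $-\xi_q'$. The weights occurring in $x_q$ are nonnegative for $\gamma\xi'$ and nonpositive for $\gamma\xi_q'$. So $x_q$ has a limit under $\xi'-\xi_q'$. Stability gives the inequality, with equality only if $\xi'=\xi'_q$. In that case $\gamma\xi'$ fixes $x_q$. Hence $\xi'=\xi_q$, and $P_\xi=P_{\xi'}=P_{\xi_q}$.
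\end{proof}

\section{Higgs and Coulomb categories $\cO$}\label{sec:O}

\subsection{The Higgs category $\cO$}

Quantum Hamiltonian reduction of differential operators on $N$ gives a sheaf $\cE$ of $\CC[[\hbar]]$-algebras on $\fM$. It is equivariant for the scaling of cotangent fibers, with $\hbar$ of weight one. Put $\cW=\cE[\hbar^{-1}]$. Modules and their morphisms are always equivariant. Microlocalizing Rees modules gives an exact functor $\fr$ from coherent filtered D-modules on $Y$ to coherent $\cE$-modules, with
\begin{equation}\label{eq:classical}
\fr(M)/\hbar\simeq\gr(M)|_{\fM}.
\end{equation}
For a proper schematic map $p':X'\to Y$ with $X'$ smooth, put $L(X')=\fr(p'_*\omega_{X'})[\hbar^{-1}]$. Thus $L=L(X)$.

\begin{remark}
The torus used in \cite{BLPW,GH} scales all of $T^*N$. It differs from the square of ours by the Hamiltonian action of the dilations of $N$. The module $L$ is strongly equivariant for dilations, so they act trivially on its Ext groups. Hence both conventions give the same algebra $\End_\cW(L)$.
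\end{remark}

Suppose $(\fM,m)$ is regular. Then $\cO_H$ is the category of good $\cW$-modules supported on $\LL$ that have a lattice preserved by the quantum Hamiltonian of $m$. Let $\LL^\circ_q$ be the attracting cell of $q$, and let $\preceq$ be the order generated by the relations $q'\preceq q$ for $q'\in\overline{\LL^\circ_q}$. We use two known facts.
\begin{enumerate}
\item The simple objects $\Lambda_q$ of $\cO_H$ are indexed by the fixed points. The support of $\Lambda_q$ contains $q$ and lies in $\bigcup_{q'\preceq q}\LL^\circ_{q'}$. Ext groups in $\cO_H$ agree with those of $\cW$-modules \cite[\S5]{BLPW}.
\item Microlocalization from coherent D-modules on $Y$ to good $\cW$-modules is a quotient functor \cite[Theorem 5.31]{BPW}. In particular, it sends a simple object to a simple object or to zero.
\end{enumerate}

\begin{proposition}\label{prop:simples}
If $(\fM,m)$ is regular, then $L$ is a direct sum of shifts of the $\Lambda_q$, and each $\Lambda_q$ occurs.
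\end{proposition}

\begin{proof}
By Laumon's formula \cite{La}, $\gr(p'_*\omega_{X'})$ is the pushforward of a shifted line bundle from the derived conormal of $p'$. So $L$ is supported on $\LL$. By the decomposition theorem, $p_*\omega_X$ is a sum of shifts of simple D-modules. These are strongly $m$-equivariant, so they have good filtrations preserved by the Hamiltonian of $m$. With (2), this proves the first claim.

Fix $q$, and choose $x_q$ so that $\xi=\xi_q$ is dominant in $T$. Put $X_q=N_\xi/P_\xi$. The component $N_\xi/B$ of $X$ is a flag bundle over $X_q$, so a shift of $L(X_q)$ is a summand of $L$.

The derived conormal of $X_q\to Y$ is the quotient by $P_\xi$ of the zero fiber of
\[
\mu:N_\xi\times N_\xi^\perp\longrightarrow(\fg/\mathfrak p_\xi)^*.
\]
The source and target are the parts of $T^*N$ and $\fg^*$ of nonnegative $\gamma\xi$-weight. At $x_q$ the differential $d\mu$ is surjective and $\gamma\xi$-equivariant. So the conormal is smooth at $x_q$, and its tangent space there is the part of $T_q\fM$ of nonnegative weight. By Lemma \ref{lem:fixed}, no other point of the conormal lies over $q$. Since the conormal is proper over $T^*Y$, it is a smooth closed subvariety of $\fM$ near $q$.

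By \eqref{eq:classical}, the reduction modulo $\hbar$ of the $\cE$-module defining $L(X_q)$ is therefore nonzero and concentrated in one degree near $q$. So that module is nonzero and $\hbar$-flat there, and $q$ lies in the support of $L(X_q)$.

Choose a summand $\Lambda_{q'}$ of $L(X_q)$, up to shift, whose support contains $q$. Then $q\preceq q'$. The point $q'$ lies in the image of the conormal of $X_q$, so $h(q')\le h(q)$ by Lemma \ref{lem:fixed}.

On the other hand, $h$ is strictly increasing for $\preceq$. Indeed, let $a\neq b$ be fixed points with $a\in\overline{\LL_b^\circ}$. The image of the conormal of $X_b$ contains $\overline{\LL^\circ_b}$, so $h(a)\le h(b)$. Also $h(a)\ne h(b)$, since the weight of an ample line bundle changes on passing to the boundary of an attracting cell. We conclude that $q'=q$.
\end{proof}

\subsection{The Coulomb category $\cO$}

The quantized Coulomb branch of $(G,N)$ with flavor parameter $m$ is an algebra containing $H^*(BG)$ \cite{BFN}. Its \emph{Gelfand--Tsetlin modules} are the finitely generated modules on which $H^*(BG)$ acts locally finitely. We normalize signs and the shift of the flavor parameter so that the integral weights are the lifts $m+\xi$, with $\xi$ a cocharacter of $T$, and the chamber of such a weight is recorded by $N_\xi$.

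The category $\cO_C$ consists of the Gelfand--Tsetlin modules with integral weights on which $t\in H^2(BG)$ has finite-dimensional generalized eigenspaces and spectrum bounded below. The weakly unstable chambers are those containing a ray along which $t$ does not increase.

Let $H=H^{BM}_*(X\times_YX;\CC)$ be the convolution algebra, with idempotents $e_\alpha$ given by the diagonals of the $X_\alpha$.

\begin{theorem}[{\cite[\S4]{We2}}]\label{thm:webster}
Gelfand--Tsetlin modules with integral weights are equivalent to finite-dimensional $H$-modules on which $H^{>0}(BG)$ acts nilpotently. Under this equivalence, $\cO_C$ consists of the modules killed by $e_\alpha$ for every weakly unstable $\alpha$.
\end{theorem}

\section{Microlocal coherent schobers}

Put $Z=X\times_YX$. We also write $e_\alpha$ for the class, in $K_0(\cA)$ or $\HP_0(\cA)$, of the structure sheaf of the diagonal of $X_\alpha$. Let $e$ be the sum of the $e_\alpha$ over unstable $\alpha$.

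By Proposition \ref{prop:skeleton} and \cite[\S4.4]{GH}, the unstable diagonals generate the kernel of $\cA\to\bA$ as a thick ideal. This alone does not determine the kernel on $K_0$ or $\HP$, since passing to summands can create new classes. The first aim of this section is the following.

\begin{theorem}\label{thm:kirwan}
The functor $\cA\to\bA$ has an exact section. For $E=K_0$ and for $E=\HP_*$, it induces an isomorphism of rings
\[
E(\cA)/E(\cA)\,e\,E(\cA)\cong E(\bA).
\]
\end{theorem}

The section is not claimed to be monoidal.

\subsection{Matrix factorizations and windows}

We recall two results. Below, $\MF$ denotes graded matrix factorizations for a $\Gm$-action under which the potential has weight one. Twisting by the basic character of $\Gm$ is the shift $[2]$. Objects are supported on the critical locus.

\begin{theorem}[{\cite{Hi}, \cite[\S\S2.3--2.4]{To}}]\label{thm:KD}
Let $s$ be a section of a vector bundle $U$ on a smooth quotient stack, with derived zero locus $Z(s)$. There is an equivalence $\Coh(Z(s))\simeq\MF(U^*,\langle-,s\rangle)$ taking singular support to support. It commutes with pullback and proper pushforward along maps of the smooth base.

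For a bundle map $a:U\to U'$, pushforward along $Z(s)\to Z(as)$ corresponds to pullback along $a^*$. If $a$ is surjective, pullback corresponds to pushforward along $a^*$, up to a shift and a twist by a power of $\det\ker a$.
\end{theorem}

Let $V$ be a smooth $G$-variety, projective over an affine variety, with an ample linearization. Order its Kempf--Ness strata $S_1,\dots,S_k$ by increasing instability, and let
\[
V_j=V^{ss}\cup S_1\cup\dots\cup S_j,
\]
an open subset of $V$. The stratum $S_j$ is described by a cocharacter $\lambda$ of $T$, with centralizer $G^0$ and parabolic $G^+$, and by a component $F$ of $V^\lambda$, with attracting set $F^+$. There is a semistable locus $F_\circ\subset F$ for $G^0$, with preimage $F_\circ^+\subset F^+$, such that
\begin{equation}\label{eq:KN}
S_j/G=F_\circ^+/G^+,\qquad \overline{F^+}\cap V_j=F_\circ^+.
\end{equation}
See \cite{Ki}. The second equality holds because points of $\overline{F^+}\setminus F_\circ^+$ are strictly more unstable than those of $S_j$.

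\begin{theorem}[\cite{HL,BFK,HLP}]\label{thm:window}
Suppose $V$ has a $G$-invariant potential of weight one for a commuting $\Gm$-action. Then $\MF(V_j/G)\to\MF(V_{j-1}/G)$ is a Verdier quotient with an exact section. Pulling back to $F_\circ^+/G^+$ and pushing forward defines a functor
\[
\iota_j:\MF(F_\circ/G^0)\to\MF(V_j/G).
\]
It is fully faithful on each $\lambda$-weight summand, and the images of these summands form a semiorthogonal decomposition of the kernel.
\end{theorem}

The functors $K_0$ and $\HH$ are additive and commute with filtered colimits. So $\iota_j$ induces an isomorphism onto $K_0$ of the kernel, and likewise for $\HH$, hence for $\HP_*$. Applying the theorem to $F$ as well, we see that $\MF(F/G^0)\to\MF(F_\circ/G^0)$ has a section. For $E=K_0$ or $\HP_*$ we obtain an exact sequence
\begin{equation}\label{eq:exact}
E(\MF(F/G^0))\longrightarrow E(\MF(V_j/G))\longrightarrow E(\MF(V_{j-1}/G))\longrightarrow0.
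\end{equation}

\subsection{Kirwan surjectivity}

Fix $\alpha_1,\alpha_2\in I$ and write $X_i=X_{\alpha_i}$. The stack $X_1\times_YX_2$ is the zero locus of the section $v_1-v_2$ of $N$ on $X_1\times_{BG}X_2$. So
\[
\Coh(X_1\times_YX_2)\simeq\MF(V/G),\qquad V=(G\times^BN_{\alpha_1})\times(G\times^BN_{\alpha_2})\times N^*,
\]
with potential $\langle\phi,v_1-v_2\rangle$. At a critical point, $v_1=v_2=v$ and $x=(v,\phi)$ lies in $\mu^{-1}(0)$. This is the map from the stack of singularities to $T^*Y$ used in Definition \ref{def:2O}.

Linearize $V$ by $t+\epsilon\,\cO(1)$, where $\cO(1)$ is ample on $G/B\times G/B$ and $\epsilon>0$ is rational.

\begin{lemma}\label{lem:perturb}
For small $\epsilon$, a critical point of $V$ is stable if $x\in\fM$ and unstable if $x\in\Sigma$. Every Kempf--Ness stratum meeting the critical locus has $\langle t,\lambda\rangle<0$.
\end{lemma}

\begin{proof}
A critical point has a limit under $\lambda$ exactly when $x$ does. Its normalized Hilbert--Mumford weight differs from $\langle t,\lambda\rangle/|\lambda|$ by at most $C\epsilon$, for a constant $C$ independent of the point and of $\lambda$. Consider the minimum of $\langle t,\lambda\rangle/|\lambda|$ over the $\lambda\neq0$ under which $x$ has a limit. It takes finitely many values as $x$ varies in $\mu^{-1}(0)$. None of them is zero, because there are no strictly semistable points. Choose $2C\epsilon$ smaller than all their absolute values.
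\end{proof}

Thus the $(\alpha_1,\alpha_2)$ entry of $\bA$ is $\MF(V^{ss}/G)$. The next lemma is the main step.

\begin{lemma}\label{lem:factor}
Suppose $S_j$ meets the critical locus. There is a functor
\[
\Psi:\MF(F/G^0)\to\MF(V/G)\simeq\Coh(X_1\times_YX_2)
\]
with the following properties.
\begin{enumerate}
\item Up to a shift and a twist of $K$ by a character of $G^0$, we have $\Psi(K)|_{V_j}\simeq\iota_j(K|_{F_\circ})$.
\item There are an unstable index $\beta$, an object $\Gamma\in\Coh(X_1\times_YX_\beta)$ and an exact functor $\Phi$ with values in $\Coh(X_\beta\times_YX_2)$ such that $\Psi\simeq\Gamma*\Phi(-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The component $F$ lies over the $G^0\times G^0$-orbit of a pair of Borel subgroups $B_1,B_2$ containing $T$. Write $X_i=N_i/B_i$, where $N_i=N_{\xi_i}$ and $\xi_i$ is dominant for $B_i$. Superscripts on vector spaces refer to $\lambda$-weights. Put
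\[
Y^0=N^0/G^0,\quad Y^+=N^{\ge0}/G^+,\quad X_i^0=N_i^0/(B_i\cap G^0),\quad X_i^+=N_i^{\ge0}/(B_i\cap G^+).
\]
By Theorem \ref{thm:KD}, $\MF(F/G^0)\simeq\Coh(X_1^0\times_{Y^0}X_2^0)$. Let $B_i'\subset G^+$ be the preimage of $B_i\cap G^0$, and put
\[
X_i'=X_i^0\times_{Y^0}Y^+=(N_i^0\oplus N^{>0})/B_i'.
\]
For $c\gg0$ the cocharacter $\xi_i+c\lambda$ is dominant for $B_i'$. By \eqref{eq:push} and Lemma \ref{lem:perturb}, each $X_i'$ is isomorphic over $Y$ to a component of $X$ with unstable index.

The map $X_i^+\to X_i$ need not be proper, so we compactify it. Since $B_i\cap B_i'=B_i\cap G^+$, the map $X_i^+\to X_i\times_{BG}X_i'$ is a locally closed embedding. Let $\overline X_i$ be an equivariant resolution of the closure of its image that is an isomorphism over $X_i^+$. The two maps to $Y$ agree on this closure. So we have a proper map $\overline X_i\to X_i\times_YX_i'$. Let $\Gamma_i$ be the pushforward of the structure sheaf along it.

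Define $\Psi$ by pulling back and pushing forward along
\begin{equation}\label{eq:corr}
X_1^0\times_{Y^0}X_2^0\longleftarrow\overline X_1\times_{Y^+}\overline X_2\longrightarrow X_1\times_YX_2.
\end{equation}
The right map is proper. The left map is a base change of $\overline X_1\times\overline X_2\to X_1'\times X_2'$ followed by a base change of $Y^+\to Y^0$, so it has finite Tor-dimension. Hence $\Psi$ preserves coherence.

Given $K$, pull it back to $X_1'\times_{Y^+}X_2'$ and push it forward to $X_1'\times_YX_2'$. Call the result $K'$. Base change gives $\Psi(K)\simeq\Gamma_1*K'*\Gamma_2^{\mathrm t}$, where $\Gamma_2^{\mathrm t}$ is the transpose. This proves (2).

For (1), the middle term of \eqref{eq:corr} is the zero locus of $v_1-v_2\in N^{\ge0}$ on the smooth stack $\overline X_1\times_{BG^+}\overline X_2$. Apply Theorem \ref{thm:KD} to the bundle maps $N^0\twoheadleftarrow N^{\ge0}\hookrightarrow N$. The fiber product of their duals is $(N/N^{>0})^*=(N^*)^{\ge0}$. By base change, up to a shift and a character, $\Psi$ is given by the correspondence
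\[
F/G^0\longleftarrow Q\longrightarrow V/G,\qquad
Q=\overline X_1\times_{BG^+}\overline X_2\times_{BG^+}\bigl((N^*)^{\ge0}/G^+\bigr).
\]
The stack $Q$ is proper over $V/G^+$ and contains $F^+/G^+$ as a dense open substack. So its image is $\overline{F^+}/G^+$, and the map is an isomorphism over $F^+/G^+$. By \eqref{eq:KN}, the part of $Q$ over $V_j$ is exactly $F_\circ^+/G^+$. This proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kirwan}]
We work in one matrix entry at a time. Composing the sections in Theorem \ref{thm:window} gives a section of $\MF(V/G)\to\MF(V^{ss}/G)$. So $E(\cA)\to E(\bA)$ is surjective. It kills $e$ by Proposition \ref{prop:skeleton}.

Let $a\in E(\MF(V/G))$ restrict to zero on $V_{j-1}$. If $S_j$ misses the critical locus, then $a$ restricts to zero on $V_j$. Otherwise, by \eqref{eq:exact} and Lemma \ref{lem:factor}(1), there is a class $b$ such that $a-\Psi_*b$ restricts to zero on $V_j$. By Lemma \ref{lem:factor}(2),
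\[
\Psi_*b=[\Gamma]\,e_\beta\,\Phi_*b\in E(\cA)\,e\,E(\cA).
\]
Starting from $V_0=V^{ss}$ and ending at $V_k=V$, we find that the whole kernel lies in this ideal.
\end{proof}

\subsection{The Chern character}

\begin{theorem}\label{thm:chern}
The map $\ch:K_0(\bA)\otimes\CC[u^{\pm1}]\to\HP_*(\bA)$ is an isomorphism. The augmentation ideal of the representation ring $R(G)$ acts nilpotently on $K_0(\bA)$.
\end{theorem}

We reduce this to the case of schemes. Choose a basis $\chi_1,\dots,\chi_r$ of the characters of $T$, and let $J_n\subset R(T)$ be generated by the elements $(1-\chi_i)^n$. The basis gives smooth maps
\[
(\PP^{n-1})^r\longrightarrow BT\longrightarrow BB\xrightarrow{\ \pi\ }BG.
\]
Base changing $X\to Y$ along them gives convolution categories and monoidal pullback functors
\[
\cA\longrightarrow\cA^B\longrightarrow\cA^T\longrightarrow\cA_n.
\]
A bar denotes the idempotent-completed quotient by the sheaves with singular support over $\Sigma$. The pullbacks and $\pi_*$ descend to these quotients, and $\pi_*\pi^*\simeq\mathrm{id}$.

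\begin{lemma}\label{lem:approx}\leavevmode
\begin{enumerate}
\item We have $K_0(\cA_n)=K_0(\cA^B)/J_n$, and $\ch:K_0(\cA_n)\otimes\CC[u^{\pm1}]\to\HP_*(\cA_n)$ is an isomorphism.
\item For $n\gg0$, the ideal $J_n$ kills $K_0(\bA^B)$, and $\HP_*(\bA^B)\to\HP_*(\bA_n)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim follows from homotopy invariance and localization for the K-theory of coherent sheaves. For the second, $\cA_n$ is the category of coherent sheaves on a derived scheme. Over each $G$-orbit in $G/B\times G/B$, each reduced matrix entry of $Z$ is a vector bundle, and the orbit is paved by $T$-stable cells. So the reduced scheme is stratified by iterated affine bundles over $(\PP^{n-1})^r$.

On each stratum $\ch$ is an isomorphism and $\HP_*$ is even. Periodic cyclic homology of coherent sheaves on schemes is Borel--Moore homology, compatibly with closed pushforward and open restriction \cite{Pr}, \cite[Appendix A]{Kh}. So its localization sequences are short exact here. Those for $K_0$ are right exact, and induction on the strata proves the claim.

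(2) Let $V^\circ\subset V$ be the set of stable points with trivial stabilizer. By Lemma \ref{lem:perturb} it contains all semistable critical points. So, up to summands, the entries of $\bA^B$, $\bA^T$ and $\bA_n$ are categories of matrix factorizations on smooth quasi-projective $\Gm$-varieties lying over $V^\circ/B$.

Cover $V^\circ/B$ by $c$ invariant affine open sets on which each line bundle $\chi_i$ has a homogeneous trivialization. Over each of these, tensoring by $\chi_i$ is an even shift. Filtering by supports, we find that $(1-\chi_i)^c$ kills the nonconnective K-groups and $\HP_*$ of matrix factorizations on any smooth $\Gm$-variety over $V^\circ/B$. This proves the first claim for $n\ge c$.

For the second we use Goodwillie's homotopy invariance \cite{Go}. If the morphisms of a dg category have an additional nonnegative grading, then the inclusion of the degree zero part induces an isomorphism on $\HP_*$. (The Euler derivation acts by zero on $\HP_*$, and it is invertible on the part of the cyclic complex of positive degree.)

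The map $V^\circ/T\to V^\circ/B$ is a tower of torsors under line bundles, each trivial over invariant affine open sets. By homotopy invariance and Mayer--Vietoris, it induces an isomorphism on $\HP_*$.

To pass from $\bA^T$ to $\bA_n$, we replace the variety, once for each $i$, by the complement of the zero section in $\chi_i^{\oplus n}$. Matrix factorizations on the total space are generated by pullbacks, and those supported on the zero section are generated by pushforwards. On these generators, morphisms are obtained from those on the base by tensoring with a symmetric or an exterior algebra. Homotopy invariance identifies $\HP_*$ of both categories with that of the base. By the Koszul resolution, the map between them is $(1-\chi_i^{-1})^n$, which is zero for $n\geq c$. The localization sequence now shows that pullback to the complement is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chern}]
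Fix $n\gg0$. The group $K_0(\bA)$ embeds in $K_0(\bA^B)$, and a power of the augmentation ideal lies in $J_n$. This proves the nilpotence.

Let $b\in\HP_*(\bA)$. By Theorem \ref{thm:kirwan} it lifts to $\tilde b\in\HP_*(\cA)$. By Lemma \ref{lem:approx}(1), there is a class $a\in K_0(\cA^B)\otimes\CC[u^{\pm1}]$ with the same image as $\tilde b$ in $\HP_*(\cA_n)$. Let $\bar a$ be its image in $K_0(\bA^B)\otimes\CC[u^{\pm1}]$. By Lemma \ref{lem:approx}(2), $\ch(\bar a)=\pi^*b$. Hence $b=\ch(\pi_*\bar a)$, and $\ch$ is surjective.

Now let $a\in K_0(\cA)\otimes\CC$, and suppose its image $\bar a\in K_0(\bA)\otimes\CC$ has $\ch(\bar a)=0$. By Theorem \ref{thm:kirwan}, $\ch(a)$ lies in the ideal of $\HP_*(\cA)$ generated by $e$. The same is then true in $\HP_*(\cA_n)$. By Lemma \ref{lem:approx}(1), $\pi^*a$ lies in the ideal of $K_0(\cA^B)\otimes\CC$ generated by $e$ and $J_n$. Both vanish in $K_0(\bA^B)$, so $\pi^*\bar a=0$. Hence $\bar a=0$.
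\end{proof}

\section{Traces and quantization}

In this section $p:X\to Y=N/G$ is any proper schematic map with $X$ smooth, and $\bA$ is defined as before. Put $\cH=\IndCoh(X\times_YX)$ and $\overline\cH=\Ind(\bA)$. Let $M=p_*\omega_X$ be the filtered direct image, and let $\LL_X\subset\fM$ be the stable part of the image of the conormal of $p$.

\begin{theorem}\label{thm:trace}
There are equivalences of algebras
\[
\HH(\bA)^{hS^1}\simeq\Bigl(\bigoplus_{w\in\ZZ}\Hom_\cE(\fr M,\fr M\langle w\rangle)\Bigr)^{\sh},
\qquad
\HP(\bA)\simeq\End_\cW(L(X))_{\ZZ/2}.
\]
Moreover $\Tr(\overline\cH)\simeq\QCoh_{\LL_X}(\fM)^{\sh}$.
\end{theorem}

Here $\langle1\rangle$ is the twist for which $\hbar$ is a map $M\to M\langle1\rangle$, and $\Tr$ is the Hochschild homology category of a presentable monoidal category.

\subsection{Loop spaces}

Let $\cL Y=Y\times_{Y\times Y}Y$ be the loop space, whose points are pairs $(g,v)$ with $gv=v$. Put $\cT=\IndCoh(\cL Y)$, and let $\widehat\cT\subset\cT$ consist of the objects supported on $\{g=1\}$. Both carry the action of $S^1$ by loop rotation. We use two results.

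\begin{theorem}[{\cite{BZNP}, \cite[Theorem 3.8.5]{GKRV}, \cite[\S3]{BZCHN}}]\label{thm:BZ}\leavevmode
\begin{enumerate}
\item For a compactly generated rigid monoidal category $\mathcal C$, there is an $S^1$-equivariant equivalence of algebras $\HH(\mathcal C)\simeq\End_{\Tr(\mathcal C)}(\tr(1))$.
\item The category $\cH$ is rigid. Its trace embeds $S^1$-equivariantly in $\cT$, as the subcategory defined by a closed singular support condition. Over the constant loops, this condition is the image of the conormal of $p$.
\item The functor $\tr:\cH\to\cT$ is given by the correspondence
\begin{equation}\label{eq:tr}
X\times_YX\longleftarrow X\times_Y\cL Y\longrightarrow\cL Y,
\end{equation}
and $\tr(1)$ is $S^1$-equivariantly equivalent to $\Spr=(\cL p)_*\omega_{\cL X}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{BZN}, \cite[Theorem 1]{Ch}}]\label{thm:chen}
The $S^1$-action on $\widehat\cT$ factors through an action of $B\mathbb G_a\rtimes\Gm$, and Koszul duality gives $\widehat\cT\simeq\QCoh(T^*Y)^{\sh}$. It lifts to a functor
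\[
\kappa:\cF\longrightarrow\widehat\cT^{\,hS^1}
\]
on the category $\cF$ of coherent filtered D-modules on $Y$. The object underlying $\kappa(M')$ is $\gr(M')^{\sh}$. The functor takes $\langle1\rangle$ to $[2]$ and $\hbar$ to $u$. It commutes with smooth pullback and proper pushforward along schematic maps.
\end{theorem}

Filtered D-modules are understood here as complexes of graded Rees modules, so $\hbar$-torsion is allowed. Koszul duality matches dualizing sheaves. Since $p$ is schematic, a loop in $X$ is constant exactly when its image in $Y$ is. Therefore $\kappa(M)$ is the local cohomology of $\Spr$ along $\{g=1\}$.

\subsection{Microlocalizing the trace}

The points of the stack of singularities of $\cL Y$ are pairs $(g,x)$ with $x\in\mu^{-1}(0)$ and $gx=x$. Let $\cT_\Sigma\subset\cT$ and $\cH_\Sigma\subset\cH$ consist of the objects with singular support over $\Sigma$, and put $\overline\cT=\cT/\cT_\Sigma$. As $S^1$ is connected, it preserves $\cT_\Sigma$ and acts on $\overline\cT$.

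We describe these conditions by operators. Choose semi-invariants $f_1,\dots,f_l\in\CC[T^*N]$ cutting out $\Sigma$, where $f_i$ has weight $t^{k_i}$ and is homogeneous of degree $d_i$ along the cotangent fibers.

The three stacks in \eqref{eq:tr} are $S\times_{Y\times Y}Y$, for $S=X\times X$, $X$ and $Y$. Each is the zero locus of the section $v_1-v_2$ of $N$ on the smooth stack $S\times_{BG\times BG}BG$. Hence $\CC[N]\otimes\mathrm{Sym}(N[-2])$ acts by cohomological operators, and each $f_i$ gives a natural map
\[
f_i:K\longrightarrow K\otimes t^{k_i}[2d_i]
\]
on ind-coherent sheaves. The maps in \eqref{eq:tr} are base changes of maps between the smooth stacks, so $\tr$ commutes with these operators. An object $K$ has singular support over $\Sigma$ exactly when all the telescopes $K[f_i^{-1}]$ vanish \cite{AG}. Such objects are generated by the Koszul complexes of the $f_i$ on coherent sheaves. In particular, $\overline\cH=\cH/\cH_\Sigma$.

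\begin{lemma}\label{lem:embed}
There is an $S^1$-equivariant fully faithful functor $\Tr(\overline\cH)\to\overline\cT$ taking $\tr(1)$ to $\Spr$. Its essential image is the image of $\Tr(\cH)$.
\end{lemma}

\begin{proof}
In $\cH$ and in $\cT$, every object sits in a triangle $\Gamma_\Sigma K\to K\to K'$. Here $\Gamma_\Sigma K$ has singular support over $\Sigma$, and $K'$ is the finite \v{C}ech complex of the localizations of $K$ at the $f_i$. Some $f_i$ acts invertibly on each term of $K'$, so $K'$ is right orthogonal to the objects with singular support over $\Sigma$.

The functor $\tr$ is continuous and commutes with the $f_i$, so it preserves both of these properties. Hence $\tr\,\Gamma_\Sigma\simeq\Gamma_\Sigma\,\tr$. Since the image of $\tr$ generates $\Tr(\cH)$, the continuous functor $\Gamma_\Sigma$ preserves $\Tr(\cH)$, and $\Gamma_\Sigma\Tr(\cH)$ is generated by $\tr(\cH_\Sigma)$. It follows that
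\[
\Tr(\cH)/\langle\tr(\cH_\Sigma)\rangle\longrightarrow\overline\cT
\]
is fully faithful. Finally, $\overline\cH\otimes_\cH\overline\cH\simeq\overline\cH$, so $\Tr(\overline\cH)\simeq\overline\cH\otimes_{\cH\otimes\cH^{\mathrm{rev}}}\cH$. This is the quotient on the left.
\end{proof}

\begin{lemma}\label{lem:constant}
There is an equivalence $\overline\cT\simeq\QCoh(\fM)^{\sh}$, and $\Spr\simeq\kappa(M)$ in $\overline\cT^{\,hS^1}$.
\end{lemma}

\begin{proof}
Let $j$ be the inclusion of $\{g\ne1\}$ in $\cL Y$. Since $G$ acts freely on the stable locus, all singular codirections over this open set lie over $\Sigma$. So $(j_*j^*K)[f_i^{-1}]=0$ for every $K$ and every $i$. Thus every object of $\cT$ becomes equivalent in $\overline\cT$ to its local cohomology along $\{g=1\}$, compatibly with $S^1$. This proves the second claim, and shows that $\overline\cT=\widehat\cT/(\widehat\cT\cap\cT_\Sigma)$.

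Pullback to the loop space of the atlas $N\to Y$ is conservative on $\widehat\cT$ and commutes with the $f_i$. There Theorem \ref{thm:chen} is linear Koszul duality between $N\times N[-1]$ and $T^*N$, under which the operator $f_i$ is multiplication by the function $f_i$. So $\widehat\cT\cap\cT_\Sigma$ corresponds to the sheaves supported on $\Sigma$. This proves the first claim.
\end{proof}

\subsection{Comparison with the quantization}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
The description of $\Tr(\overline\cH)$ follows from the two lemmas and Theorem \ref{thm:BZ}(2). The category $\overline\cH$ is rigid, since the objects of $\bA$ are images of dualizable objects. So the lemmas and Theorem \ref{thm:BZ}(1) give
\[
\HH(\bA)^{hS^1}\simeq\End_{\overline\cT}(\kappa M)^{hS^1}.
\]

Let $\overline\cF$ be the quotient of $\cF$ by the objects whose associated graded is supported on $\Sigma$. Both $\fr$ and $\kappa:\cF\to\overline\cT^{\,hS^1}$ factor through $\overline\cF$. Consider the weight-graded algebras with components
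\[
R_w=\Hom_{\overline\cF}(M,M\langle w\rangle),\quad
R'_w=\Hom_\cE(\fr M,\fr M\langle w\rangle),\quad
C_w=\Hom_{\fM/\Gm}(\gr M,\gr M\langle w\rangle).
\]
The two functors give maps of $\CC[u]$-algebras
\begin{equation}\label{eq:roof}
\HH(\bA)^{hS^1}\longleftarrow R^{\sh}\longrightarrow (R')^{\sh}.
\end{equation}

We claim that both maps are equivalences modulo $u$, all three reductions being $C^{\sh}$. For $R'$ this is \eqref{eq:classical}. For the left term it is Lemma \ref{lem:constant}: the complex $\gr M$ is perfect on the smooth variety $\fM$, so its endomorphisms are the direct sum of their weight components.

For $R$, note that $\gr:\cF\to\Coh(T^*Y/\Gm)$ has a right adjoint, which regards a sheaf as a Rees module killed by $\hbar$. Both functors preserve the condition of support on $\Sigma$. So they descend to an adjunction between $\overline\cF$ and $\Coh(\fM/\Gm)$. Therefore $\Hom_{\overline\cF}(M,M\langle w\rangle/\hbar)\simeq C_w$. All three identifications are induced by $\gr$, so the claim follows.

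Next we show that the outer terms of \eqref{eq:roof} are $u$-complete. On the left this holds for any complex of homotopy $S^1$-invariants. On the right, $\fM$ is smooth and projective over $\mu^{-1}(0)/\!/G$. So the total cohomology of $C$ is a finitely generated module over the nonnegatively graded ring $\CC[\mu^{-1}(0)]^G$. Hence $C_w=0$ for $w\ll0$, and all $C_w$ have cohomology in one bounded range of degrees.

The cone of $\hbar:R'_{w-1}\to R'_w$ is $C_w$, and $\varprojlim_{w\to-\infty}R'_w=0$ because coherent $\cE$-modules are $\hbar$-complete. So $R'_w=0$ for $w\ll0$, and all $R'_w$ have cohomology in the same bounded range. Thus $(R')^{\sh}$ is cohomologically bounded below, and is therefore $u$-complete.

Both outer terms of \eqref{eq:roof} are now identified with the $u$-completion of $R^{\sh}$. This is the first equivalence. Inverting $u$ gives the second, since $\varinjlim_wR'_w=\End_\cW(L(X))$.
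\end{proof}

\section{Proof of Theorems A \& B}

We return to the map \eqref{eq:X}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The equivalence is Theorem \ref{thm:trace}, and the description of $L$ is Proposition \ref{prop:simples}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Stratify $Z$ by the relative position of the two Borel subgroups. Each reduced stratum is the quotient of a vector space by a group $B\cap wBw^{-1}$, so its K-theory is $R(T)\otimes K_*(\CC)$. By localization and d\'evissage, $K_0(\cA)$ is a free abelian group, finitely generated over $R(G)$, and
\begin{equation}\label{eq:free}
K_*(\cA)\cong K_0(\cA)\otimes K_*(\CC).
\end{equation}
By Theorem \ref{thm:kirwan}, $\bA$ is a retract of $\cA$. So $K_0(\bA)$ is free, and \eqref{eq:free} holds for $\bA$. The rank of $K_0(\bA)$ is finite by the nilpotence in Theorem \ref{thm:chern}.

Equivariant Riemann--Roch, with the Todd correction that makes it multiplicative for convolution \cite{EG}, \cite[Theorem 5.11.11]{CG}, gives a map of algebras
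\[
(K_0(\cA)\otimes\CC)^\wedge\longrightarrow H^\wedge.
\]
The completions are at the augmentation ideals of $R(G)$ and $H^*(BG)$. The map preserves each $e_\alpha$, and it is an isomorphism because it is one on each stratum.

By Theorem \ref{thm:kirwan}, $K_0(\bA)$ is the quotient of $K_0(\cA)$ by the unstable $e_\alpha$. The weakly unstable $e_\alpha$ also vanish in it, by Proposition \ref{prop:skeleton}. By Theorem \ref{thm:chern}, completion does not change this quotient. Hence
\[
K_0(\bA)\otimes\CC\cong H^\wedge/(e_\alpha\mid\alpha\text{ weakly unstable}).
\]
By Theorem \ref{thm:webster}, $\cO_C$ is the category of finite-dimensional modules over this finite-dimensional algebra. We take $P$ to be the free module of rank one.

Theorem \ref{thm:chern} now gives the last claim on cohomology. It remains to lift it to an equivalence of algebras. The Chern character $K\to\HH^{hS^1}$ from connective K-theory is lax symmetric monoidal. On the unit, it factors through the connective cover $\CC$ of $\CC[u]$. So it gives a map of algebras
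\[
K(\bA)\otimes_{K(\CC)}\CC\longrightarrow\HH(\bA)^{hS^1}.
\]
By \eqref{eq:free} for $\bA$, the source is the ordinary algebra $K_0(\bA)\otimes\CC$. Extending scalars to $\CC[u^{\pm1}]$ gives a map of algebras $\End_{\cO_C}(P)_{\ZZ/2}\to\HP(\bA)$, which is an equivalence by Theorem \ref{thm:chern}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Take cohomology in Theorems \ref{thm:A} and \ref{thm:B} and set $u=1$. We obtain an isomorphism
\[
\End_{\cO_C}(P)\cong\bigoplus_i\mathrm{Ext}^i_{\cO_H}(L,L).
\]
Since $L$ is a sum of shifts of simple objects in which every simple occurs, the right side is Morita equivalent to the Ext algebra of $\bigoplus_q\Lambda_q$.
\end{proof}

\begin{thebibliography}{BZCHN}

\bibitem[AG]{AG} D.~Arinkin and D.~Gaitsgory, \emph{Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. \textbf{21} (2015).

\bibitem[BFK]{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019).

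\bibitem[BFN]{BFN} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. \textbf{22} (2018).

\bibitem[BLPW]{BLPW} T.~Braden, A.~Licata, N.~Proudfoot and B.~Webster, \emph{Quantizations of conical symplectic resolutions II: category $\mathcal O$ and symplectic duality}, Ast\'erisque \textbf{384} (2016).

\bibitem[BPW]{BPW} T.~Braden, N.~Proudfoot and B.~Webster, \emph{Quantizations of conical symplectic resolutions I: local and global structure}, Ast\'erisque \textbf{384} (2016).

\bibitem[BZCHN]{BZCHN} D.~Ben-Zvi, H.~Chen, D.~Helm and D.~Nadler, \emph{Coherent Springer theory and the categorical Deligne--Langlands correspondence}, arXiv:2010.02321.

\bibitem[BZN]{BZN} D.~Ben-Zvi and D.~Nadler, \emph{Loop spaces and connections}, J. Topol. \textbf{5} (2012).

\bibitem[BZNP]{BZNP} D.~Ben-Zvi, D.~Nadler and A.~Preygel, \emph{A spectral incarnation of affine character sheaves}, arXiv:1312.7163.

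\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[Ch]{Ch} H.~Chen, \emph{Categorical cyclic homology and filtered $\mathcal D$-modules on stacks: Koszul duality}, arXiv:2301.06949.

\bibitem[EE]{EE} J.~N.~Eberhardt and A.~Eteve, \emph{Universal Koszul duality for Kac--Moody groups}, preprint, 2024.

\bibitem[EG]{EG} D.~Edidin and W.~Graham, \emph{Riemann--Roch for equivariant Chow groups}, Duke Math. J. \textbf{102} (2000).

\bibitem[GH]{GH} B.~Gammage and J.~Hilburn, \emph{Hypertoric 2-categories $\mathcal O$ and symplectic duality}, arXiv:2310.06172.

\bibitem[GKRV]{GKRV} D.~Gaitsgory, D.~Kazhdan, N.~Rozenblyum and Y.~Varshavsky, \emph{A toy model for the Drinfeld--Lafforgue shtuka construction}, Indag. Math. \textbf{33} (2022).

\bibitem[Go]{Go} T.~Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology \textbf{24} (1985).

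\bibitem[Hi]{Hi} Y.~Hirano, \emph{Derived Kn\"orrer periodicity and Orlov's theorem for gauged Landau--Ginzburg models}, Compos. Math. \textbf{153} (2017).

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[HLP]{HLP} D.~Halpern-Leistner and D.~Pomerleano, \emph{Equivariant Hodge theory and noncommutative geometry}, Geom. Topol. \textbf{24} (2020).

\bibitem[Kh]{Kh} A.~A.~Khan, \emph{The lattice property for perfect complexes on singular stacks}, arXiv:2308.01617.

\bibitem[Ki]{Ki} F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem[La]{La} G.~Laumon, \emph{Sur la cat\'egorie d\'eriv\'ee des $\mathcal D$-modules filtr\'es}, Lecture Notes in Math. \textbf{1016}, Springer, 1983.

\bibitem[OR]{OR} A.~Oblomkov and L.~Rozansky, \emph{Knot homology and sheaves on the Hilbert scheme of points on the plane}, Selecta Math. \textbf{24} (2018).

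\bibitem[Pa]{Pa} T.~P\u{a}durariu, \emph{Categorical and K-theoretic Hall algebras for quivers with potential}, arXiv:2107.13642.

\bibitem[Pr]{Pr} A.~Preygel, \emph{Ind-coherent complexes on loop spaces and connections}, Contemp. Math. \textbf{643} (2015).

\bibitem[Sch]{Sch} K.~Schefers, \emph{A microlocal Feigin--Tsygan--Preygel theorem}, arXiv:2310.11045.

\bibitem[To]{To} Y.~Toda, \emph{Categorical Donaldson--Thomas theory for local surfaces}, Lecture Notes in Math., Springer, 2024. See also arXiv:2106.05496, \S3.

\bibitem[We1]{We1} B.~Webster, \emph{On generalized category $\mathcal O$ for a quiver variety}, arXiv:1409.4461.

\bibitem[We2]{We2} B.~Webster, \emph{Koszul duality between Higgs and Coulomb categories $\mathcal O$}, arXiv:1611.06541.

\end{thebibliography}

\end{document}
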